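\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{theoremG}{Theorem G}
\newtheorem*{theoremS}{Theorem S}
\newtheorem*{theoremU}{Theorem U}
\newtheorem*{theoremR}{Theorem R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Global-in-time closure toward ideal fluids]{Global-in-Time Closure toward Ideal Fluids\\ and Its Sharp Range}
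\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hard-sphere Boltzmann equation in the plane at Mach number $\e$ and Reynolds number $1/\kappa$, with large ill-prepared data of finite energy. If the initial fluctuation is bounded in $H^1\cap L^\infty$ and $\e\le c\kappa^3$, then the solution is global, and its energy, enstrophy and microscopic dissipation are bounded uniformly in $t$, $\e$ and $\kappa$. The exponent $3$ is optimal. If $\e\le c\kappa^{5+\gamma}$ with $\gamma>0$, global existence and closure require no derivative of the data. In these ranges, this removes the finite lifespan, the triple-exponential growth and the triple-logarithmic regularity condition from the closure theorem of Bae and Kim. As an application, we obtain Delort solutions of the Euler equations from vortex sheet data that are not mollified.
\end{abstract}

\maketitle
\tableofcontents

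\section*{Introduction}

The mass, momentum and energy of a gas obey exact conservation laws. The fluxes in these laws involve the stress and the heat flux, which are moments of the difference between the distribution $F^\e$ and its local Maxwellian $M^\e$. A \emph{closure estimate} is a bound on this difference. We consider hard spheres at Mach number $\e$ and Reynolds number $1/\kappa$:
\begin{equation}\label{BE}
\e\p_tF^\e+v\cdot\nabla_xF^\e=\frac1{\kappa\e}Q(F^\e,F^\e),\qquad F^\e=\mu+\e\sqrt\mu f^\e\ge0,\qquad (x,v)\in\R^2\times\R^3,
\end{equation}
where $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The incompressible Euler equations are expected as $\e,\kappa\to0$, provided that $F^\e-M^\e=o(\e^2)$.

Bae and Kim \cite{BK} proved such an estimate for $\kappa=\e^q$, $0<q<2$, without expanding around a given fluid solution. Their bound grows like a triple exponential in time, and their solutions are constructed on finite intervals $[0,T_\e]$ with $T_\e\to\infty$. Their data have five spatial derivatives, and the corresponding energy may grow only like $\log\log\log(1/\e)$. We ask for which $\kappa$ closure holds for all time with constants that do not grow, and how much regularity this needs.

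\subsection*{A. Main Results}
No acoustic or microscopic preparation is assumed. Below, $L^\infty$ carries the weight $\langle v\rangle^3$.

\begin{theoremG}[Informal statement of Theorem \ref{T.G}]
Let $f_0^\e$ have size $A$ in $L^2$ and size $B$ in $\dot H^1\cap L^\infty$, with
\[
\e A^3B\le c\kappa^3 .
\]
Then the solution exists for all $t\ge0$. The gradient of the scaled momentum has $L^2$ norm at most $CB$ at all times, and
\[
\sup_{t\ge0}\|f^\e(t)\|_{L^2}^2+\frac1{\kappa\e^4}\int_0^\infty\!\!\iint\langle v\rangle\frac{|F^\e-M^\e|^2}{\mu}\,dv\,dx\,dt\le CA^2 .
\]
Higher Sobolev norms, if finite initially, obey bounds independent of time and polynomial in $A$, $B$, $1/\kappa$ and $|\log\e|$.
\end{theoremG}

For $q<1/3$, one derivative therefore suffices, and its norm may grow like a power of $1/\e$. One would like the same theorem for every $\kappa$. That statement is false.

\begin{theoremS}[Informal statement of Theorem \ref{T.S}]
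If $\kappa^3/\e\to0$, there are local Maxwellian data, bounded in $L^\infty$ and in every Sobolev space, for which the uniform gradient bound of Theorem G fails.
\end{theoremS}

In a smaller range the remaining derivative can be removed.

\begin{theoremU}[Informal statement of Theorem \ref{T.U}]
If $q<1/5$, global existence and the displayed closure estimate hold for all data bounded in $L^2\cap L^\infty$.
\end{theoremU}

\begin{theoremR}[Informal statement of Theorem \ref{T.R}]
Let the data be bounded in $H^1\cap L^\infty$ with $q<1/3$, or only in $L^2\cap L^\infty$ with $q<1/14$. The $\dot H^1$ and $L^\infty$ norms may also grow like a small power of $1/\e$. Along subsequences, the momentum converges to a renormalized Euler solution for $L^p$ vorticity, $p>1$, and to a weak Euler solution for vorticity in Delort's class.
\end{theoremR}

These results do not contain all of \cite{BK}. We assume finite energy, so the infinite-energy radial eddy allowed there must be cut off; Theorem G permits a cutoff at distance $\exp(\e^{-\beta})$ if $3\beta<2(1-3q)$. Our velocity weight is $\mu^{-1}$ rather than $(M^\e)^{-1}$, and our bounds on higher derivatives are uniform in time but not in $\kappa$. For $q>1/3$ we disprove the uniform bound but do not decide global existence. We do not claim that $1/5$ and $1/14$ are optimal.

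\subsection*{B. Relation to Previous Work}

\subsubsection*{B.1. The Euler limit}
The relative entropy method \cite{SR} and Hilbert expansions \cite{KL} compare the kinetic solution with a prescribed flow. The closure method of \cite{BK}, which is the closest work to this one, avoids that comparison. Bae, Chen and Kim \cite{BCK} have extended it to axisymmetric flows for the Landau and non-cutoff Boltzmann equations. There too the lifespan is finite for each $\e$, and rough data are reached by slow approximation.

\subsubsection*{B.2. Global solutions at fixed viscosity}
For $\kappa=1$, Bardos and Ukai \cite{BU} constructed global solutions for small data. Gallagher and Tristani \cite{GT} treated large planar data, for $\e$ small depending on the limiting Navier--Stokes flow. Danchin \cite{Dan} had proved the analogous result for compressible fluids. The large-data proofs perturb the incompressible solution, and the resulting stability constants grow exponentially with the Reynolds number. They do not reach $\kappa=\e^q$.

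\subsubsection*{B.3. Tools taken from elsewhere}
We use the spectral theory of Ellis and Pinsky \cite{EP}, Guo's $L^2$--$L^\infty$ argument \cite{Guo}, and the local Maxwellian decomposition of \cite{LYY,BK}. The acoustic analysis uses normal forms \cite{Sh} and a bilinear $L^2$ estimate of the type in \cite{KM}. Theorem U uses the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}. The splitting of the vorticity into a transported and a forced part is from \cite{BK}, and the duality argument for renormalization is from \cite{CS}. Theorem S combines Knapp's example, in the scaling of nonlinear sound beams \cite{ZK}, with Dafermos's relative entropy \cite{Daf}.

\subsection*{C. Difficulties and Key Ideas}

\subsubsection*{C.1. Different sizes for different modes}
In units of the mean free path, the data have large $L^2$ norm $R=A/\kappa$ and small gradient $D=\e B$. The self-interaction of the solenoidal velocity is not small, but it conserves energy and enstrophy. The entropy gradient can grow by mixing, and we let it be as large as $RD$. Exact diagonalization of the linearized operator keeps this larger quantity out of the velocity equation at linear order.

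Dispersion and viscous damping bound the acoustic part in $L^2_tL^\infty_x$ by $(R^3D)^{1/4}$, and this fixes the threshold. The forcing of sound by the slow modes is too large to be treated directly. Two normal forms reduce it to the product of a slow mode and the gradient of a wave. That product is small because the wave crosses the slow mode transversally.

\subsubsection*{C.2. Rough data and optimality}
For rough data we perturb the linear flow in $L^4_{t,x}$ until dissipation has made $D$ small enough. For optimality, consider a beam of unit $L^2$ norm, unit wavelength and width $\ell$. It diffracts at time $\e\ell^2$, steepens at time $\ell^{1/2}$ and is damped at time $1/\kappa$. Steepening comes first for some $\ell$ exactly when $\kappa^3\ll\e$.

\section{Preliminaries}

Let $Q$ be the symmetrized collision operator, and put
\[
Lf=-2\mu^{-1/2}Q(\mu,\sqrt\mu f)=\nu f-Kf,\qquad \Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g).
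\]
Write $H=L^2(\R^3_v)$ and $H_\pm=L^2(\nu^{\pm1}dv)$, with norms $|\cdot|$ and $|\cdot|_\pm$. Let $P$ be the orthogonal projection onto $\ker L$, and let $\PP$ be the Leray projection. We denote the norm of $L^2_xH$ by $\|\cdot\|_2$ and that of $L^p_tL^r_xH$ by $\|\cdot\|_{p,r}$. A further index $\pm$ replaces $H$ by $H_\pm$. The norm $\|f\|_w=\|\langle v\rangle^3f\|_{L^\infty_{x,v}}$ dominates $\sup_x|f|_+$. Functions of $\xi$ act as Fourier multipliers in $x$, and
\[
\sd_\rho=\min(|\xi|,\rho)\quad(\rho\ge1),\qquad \|\phi\|_X=\|\phi\|_{\infty,2}+\|\nabla\phi\|_{2,2}.
\]
We often use Ladyzhenskaya's inequality $\|\phi\|_{4,4}\les\|\phi\|_X$. With $\delta_y\phi=\phi(\cdot+y)-\phi$, Plancherel's theorem gives
\begin{equation}\label{diff}
\|\sd_\rho\phi\|_2^2\sim\rho^4\int_{|y|\le1/\rho}\|\delta_y\phi\|_2^2\,dy .
\end{equation}

The following facts are classical \cite{CIP,UY,Guo}. We have $\nu\sim\langle v\rangle$, $P\Gamma=0$, and
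\begin{equation}\label{coll}
\langle Lf,f\rangle\gtrsim|(1-P)f|_+^2,\qquad|\Gamma(f,g)|_-\les|f|_+|g|_+,\qquad\|\nu^{-1}\Gamma(f,g)\|_w\les\|f\|_w\|g\|_w .
\end{equation}
The operator $K$ is bounded on $H$. In the operator norm of $\|\cdot\|_w$, it is a limit of integral operators in $v$ with bounded, compactly supported kernels.

\subsection{Energy and dissipation}
For $g\in H$ define
\[
(\varrho,m,m_3,\fp)[g]=\big\langle g,\big(1,(v_1,v_2),v_3,\tfrac13|v|^2\big)\sqrt\mu\big\rangle,\qquad \fs=\tfrac32\fp-\tfrac52\varrho .
\]
Thus $m$ is the planar momentum, and $\fp$ and $\fs$ are the linearized pressure and entropy. Put $m^\e=m[f^\e]$, $\fp^\e=\fp[f^\e]$, and
\[
\mathcal E_n(t)=\|\nabla^nf^\e(t)\|_2^2,\qquad \mathcal D_n(t)=\frac1{\kappa\e^4}\iint\nu\frac{|\nabla_x^n(F^\e-M^\e)|^2}{\mu}\,dv\,dx .
\]

Most of the analysis is done in \emph{kinetic units}. The function $f(t,x,v)=\e f^\e(\kappa\e^2t,\kappa\e x,v)$ solves
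\begin{equation}\label{feq}
(\p_t-\cB)f=\Gamma(f,f),\qquad \cB=-v\cdot\nabla_x-L .
\end{equation}
For small $V\in\ker L$, let $\mu+\sqrt\mu\,\cM(V)$ be the Maxwellian with the same conserved moments as $\mu+\sqrt\mu\,V$. The norms transform by
\begin{equation}\label{scale}
\begin{gathered}
\Big(\mathcal E_n,\int\mathcal D_n\,dt\Big)=\frac{\kappa^2}{(\kappa\e)^{2n}}\Big(\|\nabla^nf\|_2^2,\ \|\nabla^n(f-\cM(Pf))\|_{2,2,+}^2\Big),\\
\|f^\e\|_{2,2}=\e\kappa^{3/2}\|f\|_{2,2},\qquad\|f^\e\|_{2,\infty}=\kappa^{1/2}\|f\|_{2,\infty}.
\end{gathered}
\end{equation}

\begin{definition}
Fix a sufficiently small absolute constant $c_0$. A \emph{near-equilibrium solution} is a mild solution $f\in C_tL^2_xH\cap L^2_{t,\mathrm{loc}}L^2_xH_+$ of \eqref{feq} with $\sup_t\|f(t)\|_w\le c_0$.
\end{definition}

We use the standard local theory, which follows by iteration from \eqref{coll}; see \cite{UY,Guo}. Near-equilibrium solutions are unique and preserve $F\ge0$. There is $c_1>0$ such that every $f_0\in L^2_xH$ with $\|f_0\|_w\le c_1$ generates one on $[0,1]$. Regularity $H^n_x$ persists while $\|f\|_w$ is small depending on $n$.

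\subsection{Linear estimates}

\begin{lemma}[\cite{EP}; see also {\cite[Theorems 1 and 2]{Ger}}]\label{L.spec}
For small $r_0>0$ and $0<|\xi|\le r_0$, the operator $\cB(\xi)=-iv\cdot\xi-L$ has eigenvalues
\[
\lambda_\pm=\pm ic_s|\xi|-\nu_\pm|\xi|^2+O(|\xi|^3),\qquad\lambda_j=-\nu_j|\xi|^2+O(|\xi|^3)\in\R\quad(j=1,2,3),
\]
with $c_s=\sqrt{5/3}$, $\lambda_-=\overline{\lambda_+}$ and $\operatorname{Re}\lambda_j\le-c|\xi|^2$ for all five indices. They have mutually annihilating rank-one eigenprojections $\Pi_j(\xi)$ that commute with $\cB(\xi)$. Both $\lambda_j$ and $\Pi_j\in\mathcal L(H_-,H_+)$ are smooth in $(|\xi|,\xi/|\xi|)\in[0,r_0]\times\mathbb S^1$.

The values $\Pi_j^0$ at $|\xi|=0$ are orthogonal projections with sum $P$. The projections $\Pi_1^0$, $\Pi_2^0$, $\Pi_3^0$ and $\Pi_+^0+\Pi_-^0$ extract $\PP m$, $m_3$, $\fs$ and $((1-\PP)m,\fp)$, respectively. Set $\Pi_j=0$ for $|\xi|>r_0$ and $\Pi=\sum_j\Pi_j$. Then
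\[
\|e^{t\cB(\xi)}(1-\Pi(\xi))\|_{H\to H}\le Ce^{-ct}\qquad\text{for all }\xi\ne0 .
\]
\end{lemma}

We have split the double shear eigenvalue by parity in $v_3$. The stated form of smoothness follows from analytic perturbation theory. Indeed, $1+L:H_+\to H_-$ is invertible and $v:H_+\to H_-$ is bounded. So $\Pi(\xi)$ is analytic, and it reduces $\cB(\xi)$ to a rotation-equivariant analytic matrix on $\ker L$. For $\xi=re_1$, this matrix divided by $r$ splits by parity into blocks of sizes $3,1,1$, each with simple eigenvalues at $r=0$.

\begin{lemma}\label{L.L2}
If $(\p_t-\cB)g=G$, then
\[
\|(1-\Pi)g\|_{\infty,2}+\|(1-\Pi)g\|_{2,2,+}\le C\big(\|g(0)\|_2+\|G\|_{2,2,-}\big).
\]
If $PG=0$, the same bound holds for $\|\Pi g\|_X$, $\|\sd_1g\|_{2,2,+}$ and $\|(1-P)g\|_{2,2,+}$.
\end{lemma}

\begin{proof}
Solve $(\p_t+v\cdot\nabla+\nu)g_1=G$ with $g_1(0)=0$. The energy identity gives $\|g_1\|_{2,2,+}\le\|G\|_{2,2,-}$. Since $(\p_t-\cB)(g-g_1)=Kg_1$, Lemma \ref{L.spec} bounds $\|(1-\Pi)g\|_{2,2}$. The energy identity for $(1-\Pi)g$, with $L=\nu-K$, then gives the first claim. If $PG=0$, then $|\Pi_j\hat G|\les|\xi||\hat G|_-$, and the energy estimate for each mode bounds $\|\Pi g\|_X$. Finally, $(1-P)\Pi=O(|\xi|)$.
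\end{proof}

\begin{lemma}\label{L.Linf}
Let $\|g\|_{\mathrm{ul}}=\sup_{x_0}\|g\|_{L^2(B(x_0,1);H)}$. A solution of $(\p_t-\cB)g=G$ that is bounded in $\|\cdot\|_w$ satisfies
\[
\|g(t)\|_w\le Ce^{-ct}\|g(0)\|_w+C\sup_{s\le t}e^{-c(t-s)}\big(\|g(s)\|_{\mathrm{ul}}+\|\nu^{-1}G(s)\|_w\big).
\]
For a near-equilibrium solution of \eqref{feq}, the term containing $G$ may be omitted.
\end{lemma}

\begin{proof}
Let $S(t)=e^{-t(\nu+v\cdot\nabla)}$ and $2c=\inf\nu$. Time convolution with $\nu S$ is bounded for the norm $\sup_{s\le t}e^{cs}\|\cdot\|_w$. With $g_1=Sg(0)+S*G$, we have
\[
g=g_1+S*Kg_1+S*K(S*Kg).
\]
In the last term, replace both copies of $K$ by a close approximation $K'$ with bounded, compactly supported kernel. Also discard the times $s<s_0$ in the inner propagator. For small $s_0$ the errors are absorbed on the left. For $s\ge s_0$, the substitution $y=x-s(v_{*1},v_{*2})$ bounds $K'S(s)K'\phi$ by $Ce^{-2cs}$ times the average of $|\phi(y)|$ over a disc of radius $\gtrsim s_0$. This is at most $Ce^{-2cs}\|\phi\|_{\mathrm{ul}}$. For \eqref{feq}, we absorb $\|\nu^{-1}\Gamma(f,f)\|_w\le Cc_0\|f\|_w$.
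\end{proof}

\subsection{Macro--micro decomposition}
Let $\chi=\mathbf 1_{|\xi|\le r_0}$, and define
\[
U_j=\Pi_j^0\Pi_jf,\qquad a=U_++U_-,\qquad b=U_1+U_2+U_3,\qquad U=a+b .
\]
The fields $a$ and $b$ take values in $\ker L$, and they are real because $\overline{\cB(\xi)}=\cB(-\xi)$. We identify $b$ with its coordinates $(u,\sigma)$, where $u=\PP m[U]$ and $\sigma=(m_3,\fs)[U]$. Put
\[
\Phi=\cM(U)-U,\qquad h=f-\cM(U),\qquad z=(1-\Pi)(f-\Phi),\qquad\Gamma_1=2\Gamma(\cM(U),h)+\Gamma(h,h).
\]
Then $P\Phi=0$. Moreover $\Phi$ is a smooth function of $U$ that vanishes to second order and has Gaussian decay in $v$.

The vector $N(U)=(P(v_i\Phi))_{i=1,2}$ is the nonlinear part of the compressible Euler flux. Write $|\mathbf m|^2=|m|^2+m_3^2$. The $\varrho$-component of $N$ is zero, and its $m$-, $m_3$- and $\fs$-components are
\begin{equation}\label{flux}
\frac{m\otimes m-\frac13|\mathbf m|^2I}{1+\varrho},\qquad\frac{m\,m_3}{1+\varrho},\qquad m\Big(\frac{\fs+\fp}{1+\varrho}-\frac{|\mathbf m|^2}{3(1+\varrho)^2}\Big).
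\end{equation}

\begin{lemma}\label{L.eq}
For a solution of \eqref{feq} with $U$ small,
\begin{gather}
\p_tU_j=\lambda_jU_j-\chi\Pi_j^0\nabla\cdot N(U)+|\nabla|E_j,\qquad|\hat E_j|\le C\chi\big(|\xi||\hat\Phi|_++|\hat\Gamma_1|_-\big),\label{Ueq}\\
(\p_t-\cB)(f-\Phi)=\Gamma_1-(\p_t+v\cdot\nabla)\Phi,\qquad|\hat h-\hat z|_+\le C\chi|\xi|\big(|\hat U|+|\hat\Phi|\big).\label{zeq}
\end{gather}
\end{lemma}

\begin{proof}
Maxwellians are collision equilibria, so $\Gamma(\cM(U),\cM(U))=L\Phi$ and $\Gamma(f,f)=L\Phi+\Gamma_1$. This gives the equation in \eqref{zeq}. For \eqref{Ueq}, apply $\Pi_j^0\Pi_j$ to \eqref{feq}. Then use $\Pi_jL=-\lambda_j\Pi_j-i\Pi_j(v\cdot\xi)$, $\Pi_j=\Pi_j^0+O(|\xi|)$ and $P\Phi=P\Gamma_1=0$. Finally,
$h-z=\sum_j(\Pi_j-\Pi_j^0)\Pi_jf-\Pi\Phi$, and $|\Pi_j\hat f|\le2|\hat U_j|$ because $r_0$ is small.
\end{proof}

\section{Microscopic energy estimates}\label{S.micro}

In this section and the next, we fix $\rho\ge1$, write $\sd=\sd_\rho$, and assume
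\begin{equation}\label{data}
R\ge1,\qquad\|f_0\|_2\le R,\qquad\|\sd f_0\|_2+\|f_0\|_w\le D,\qquad\eta:=(R^3D)^{1/4}\ll1 .
\end{equation}

\begin{assumption}[Bootstrap]\label{Boot}
The function $f$ is a near-equilibrium solution on a finite interval $[0,T]$, and
\begin{gather*}
\|f\|_{\infty,2}+\|U\|_X+\|h\|_{2,2,+}\le K_0R,\qquad\|\nabla(a,u)\|_X\le K_0D,\\
\|\sd f\|_{\infty,2}+\|\nabla\sigma\|_X+\|\sd h\|_{2,2,+}\le K_0RD .
\end{gather*}
\end{assumption}

Constants in $\les$ may depend on $K_0$, but not on $R,D,T,\rho$, and $\eta$ is small depending on $K_0$. We write $Y\preceq Z$ if $Y\le(C+C(K_0)\eta)Z$ with $C$ \emph{independent} of $K_0$. Put $\Lambda=\log(R/D)=4\log(R/\eta)$ and $\alpha=RD\Lambda$. Since $R^2D=\eta^3(\eta/R)$, for each fixed $k$ we have
\begin{equation}\label{room}
R^2D\Lambda^k\les\eta^3 .
\end{equation}
If $\hat\phi$ is supported in $|\xi|\le1$, the Cauchy--Schwarz inequality gives
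\begin{equation}\label{log}
\|\phi\|_{L^\infty_x}\les(D/R)\|\phi\|_2+\Lambda\|\nabla\phi\|_2 .
\end{equation}

\begin{proposition}\label{P.micro}
Under Assumption \ref{Boot},
\[
\|z\|_{\infty,2}+\|z\|_{2,2,+}\preceq R,\qquad\|\sd z\|_{\infty,2}+\|\sd z\|_{2,2,+}+\|\nabla^2U\|_X\preceq D .
\]
\end{proposition}

We first bound the source terms. Write $E=(E_j)_j$.

\begin{lemma}\label{L.src}
Let $\Psi$ be a fixed smooth function of $U$, or of $b$, that vanishes to second order. Under Assumption \ref{Boot},
\begin{gather}
\|(a,u)\|_{\infty,\infty}\les D\Lambda,\qquad\|(U,b)\|_{\infty,\infty}+\sup_t\|(f,h)\|_w\les\alpha,\label{amp}\\
\|\Psi\|_{2,2}\les R^2,\qquad\|\Psi\|_X\les R^2D\Lambda,\qquad\|\nabla\Psi\|_X\les\eta^3D,\label{Psi}\\
\|\Gamma_1\|_{2,2,-}+\|E\|_{2,2}\les\eta^3,\qquad\|\sd\Gamma_1\|_{2,2,-}+\|\nabla E\|_{2,2}\les\eta^3D,\label{Err}\\
\|\p_tU\|_{2,2}\les R,\qquad\|\nabla\p_tU\|_{2,2}\les RD,\qquad\|\p_tb\|_{2,2}\les RD\Lambda .\label{time}
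\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{log} bounds $a$, $u$, $b$ and the frequencies $|\xi|\le1$ of $f$. The other frequencies of $f$ have $L^2$ norm $\les RD$. Thus $\|f\|_{\mathrm{ul}}\les\alpha$, and Lemma \ref{L.Linf} gives \eqref{amp}.

For \eqref{Psi}, we have $\|\Psi\|_{2,2}\les\|U\|_X^2$, $\|\Psi\|_X\les\alpha\|U\|_X$ and $\|\nabla\Psi\|_X\les\alpha\|\nabla U\|_X+\|\nabla U\|_X^2$. Now use \eqref{room}.

By \eqref{coll}, $\|\Gamma_1\|_{2,2,-}\les\alpha R$ and $|\delta_y\Gamma_1|_-\les\alpha|\delta_yh|_++|\delta_yU||h|_+$. Split $h=h_\le+h_>$ at frequency $1$. By \eqref{log} and Bernstein's inequality,
\[
\big\||\delta_yU||h|_+\big\|_{2,2}\le\|\delta_yU\|_{\infty,2}\|h_\le\|_{2,\infty,+}+\|\delta_yU\|_{\infty,\infty}\|h_>\|_{2,2,+}\les|y|R^2D^2\Lambda .
\]
Hence \eqref{diff} and \eqref{room} give the bounds on $\Gamma_1$. Those on $E$ follow from \eqref{Ueq} and \eqref{Psi}.

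The first two bounds in \eqref{time} follow from \eqref{Ueq}. The projection $\PP$ removes the isotropic term in \eqref{flux}, so every flux in the equation for $b$ contains the factor $m=m[U]$. This factor is a linear function of $(a,u)$. Therefore
\[
\|\p_tb\|_{2,2}\les\|\nabla^2b\|_{2,2}+\|m\|_{\infty,\infty}\|\nabla U\|_{2,2}+\|U\|_{4,4}\|\nabla m\|_{4,4}+\|\nabla E\|_{2,2}\les RD\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P.micro}}]
Let $J=(\p_t+v\cdot\nabla)\Phi$. By Lemma \ref{L.src} and \eqref{log}, $\|J\|_{2,2}\les\alpha R\les\eta^3$ and
\[
\|\nabla J\|_{2,2}\les\alpha RD+\|\nabla U\|_{\infty,2}\|\nabla_{t,x}U\|_{2,\infty}\les R^2D^2\Lambda\les\eta^3D .
\]
Apply Lemma \ref{L.L2} to \eqref{zeq}, before and after applying $\sd$. This bounds $z$. Since all frequencies of $U$ are at most $1$, the energy estimate for \eqref{Ueq} gives
\[
\|\nabla^2U\|_X\le C\big(D+\|\nabla^2N(U)\|_{2,2}+\|\nabla E\|_{2,2}\big)\preceq D .\qedhere
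\]
\end{proof}

\section{Macroscopic estimate}

\begin{proposition}\label{P.macro}
Under Assumption \ref{Boot},
\[
\|U\|_X\preceq R,\qquad\|\nabla(a,u)\|_X\preceq D,\qquad\|\nabla\sigma\|_X\preceq RD,\qquad\|a\|_{2,\infty}\les\eta .
\]
\end{proposition}

The proof occupies this section.

\subsection{Acoustic dispersion}
For dyadic $k$, let $\phi_k=\mathbf 1_{k/2<|\xi|\le k}\phi$. For $\theta>0$, define
\[
[\phi]^\pm_\theta=\|\phi(0)\|_2+\theta^{1/2}\|\phi\|_{2,2}+\theta^{-1/2}\|(\p_t\mp ic_s|\nabla|)\phi\|_{2,2}.
\]
Define $[\phi]^0_\theta$ in the same way, with $\p_t\phi$ in the last term.

\begin{lemma}\label{L.wave}
For all $\theta,\theta'>0$ and dyadic $k,l$, uniformly in $T$,
\[
\|\phi_k\|_{2,\infty}\le Ck^{3/4}\theta^{-1/4}[\phi_k]^\pm_\theta,\qquad\|\psi_l\,\phi\|_{2,2}\le Cl^{1/2}[\psi_l]^0_{\theta'}[\phi]^\pm_\theta .
\]
\end{lemma}

\begin{proof}
Let $W(t)=e^{\pm ic_st|\nabla|}$. For $\phi$ and $\psi$ independent of time,
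\begin{equation}\label{free}
\|W\phi_k\|_{L^4_tL^\infty_x}\le Ck^{3/4}\|\phi_k\|_2,\qquad\|\psi_lW\phi\|_{L^2_{t,x}}\le Cl^{1/2}\|\psi_l\|_2\|\phi\|_2 .
\end{equation}
The first bound is the Strichartz estimate \cite{KT}. For the second, the space-time Fourier transform of the product is $\int\delta(\tau\mp c_s|\zeta|)\hat\phi(\zeta)\hat\psi_l(\xi-\zeta)\,d\zeta$. A circle meets a disc of radius $l$ in length at most $2\pi l$, so the Cauchy--Schwarz inequality gives the bound.

For general $\phi$, let $I_n=[n/\theta,(n+1)/\theta]\cap[0,T]$, and put
\[
p_n=\|\phi(n/\theta)\|_2+\|(\p_t\mp ic_s|\nabla|)\phi\|_{L^1(I_n;L^2)} .
\]
Averaging Duhamel's formula over $I_{n-1}$ shows that $(\sum p_n^2)^{1/2}\le C[\phi]_\theta^\pm$. On $I_n$, the function $\phi$ is a superposition of time-truncated free waves of total size $p_n$. So \eqref{free} and H\"older's inequality in time give the first claim after summing squares. Define $I'_{n'}$ and $p'_{n'}$ in the same way for $\psi_l$, using $\theta'$ and $\p_t$. The norm of the product on $I_n\cap I'_{n'}$ is at most $Cl^{1/2}p_np'_{n'}$. Summing squares gives the second claim.
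\end{proof}

Let $\cR_\pm=\chi\lambda_\pm^{-1}\Pi_\pm^0(i\xi\,\cdot)$, which is a bounded multiplier. We use the two normal forms
\[
a^0_\pm=U_\pm-\cR_\pm N(b),\qquad a^1_\pm=U_\pm-\cR_\pm N(U).
\]
By \eqref{Psi}, each differs from $U_\pm$ by $O(\eta^3)$ in $X$, and the gradients differ by $O(\eta^3D)$ in $X$.

\subsubsection*{Step 1: Dispersion and energy}
Equation \eqref{Ueq} gives
\begin{equation}\label{a0}
(\p_t-\lambda_\pm)a^0_\pm=-\lambda_\pm\cR_\pm\big(N(U)-N(b)\big)+|\nabla|E_\pm-\cR_\pm\p_tN(b).
\end{equation}
Let $S=\|a\|_{2,\infty}$, which is finite. We have $|N(U)-N(b)|\les|a|(|a|+|b|)$ and $|\p_tN(b)|\les|b||\p_tb|$. Hence
\begin{equation}\label{a0src}
\|N(U)-N(b)\|_{2,2}\les SR,\qquad\|\p_tN(b)\|_{2,1}+\|\p_tN(b)\|_{4/3,4/3}\les R^2D\Lambda\les\eta^3 .
\end{equation}
Let $\phi=a^0_\pm$ and $k_0=D/R$. Using Bernstein's inequality from $L^1$ to $L^2$ for the last term of \eqref{a0}, we find
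\[
\|(\p_t\mp ic_s|\nabla|)\phi_k\|_{2,2}\les kR(1+S),\qquad\|\phi_k(0)\|_2+k\|\phi_k\|_{2,2}\les R\min(1,k_0/k).
\]
Apply Lemma \ref{L.wave} with $\theta=k^2$ for $k\le k_0$, and with $\theta=k^3/k_0$ for $k>k_0$. This gives
\[
\|\phi_k\|_{2,\infty}\les k_0^{1/4}R\,(1+S)\min\big((k/k_0)^{1/4},(k_0/k)^{1/2}\big).
\]
Here $k_0^{1/4}R=\eta$. Also $\|\cR_\pm N(b)\|_{2,\infty}\les\eta^3$, by \eqref{log} and \eqref{Psi}. Summing in $k$ gives $S\les\eta(1+S)$, and so $S\les\eta$.

Now test \eqref{a0} against $a^0_\pm$. We pair its last term with $\cR_\pm^*a^0_\pm$, whose $L^4_{t,x}$ norm is at most $C\|a^0_\pm\|_X$. By \eqref{Err} and \eqref{a0src}, $\|a^0_\pm\|_X\preceq R$. Hence $\|a\|_X\preceq R$.

\subsubsection*{Step 2: The gradient}
Equation \eqref{Ueq} also gives
\begin{equation}\label{a1}
\p_tU_\pm=\lambda_\pm a^1_\pm+|\nabla|E_\pm,\qquad(\p_t-\lambda_\pm)a^1_\pm=G_\pm:=|\nabla|E_\pm-\cR_\pm\p_tN(U).
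\end{equation}
Let $\mathcal G=\sum_\pm\|G_\pm\|_{2,2}$, which is finite. Let $\phi$ be $\lambda_\pm a^1_\pm$ or $\nabla a^1_\pm$. We claim that
\begin{equation}\label{trans}
\big\||b||\phi|\big\|_{2,2}\les\eta^{3/2}(D+\mathcal G).
\end{equation}
Since $\|b\|_{\infty,2}+\|\phi\|_{2,2}\les R$, the frequencies $\les D^2$ of either factor contribute $O(D^2R^2)=O(\eta^3D)$, by Bernstein's inequality. Each factor has $O(\Lambda)$ remaining dyadic pieces. By \eqref{a1}, $[\phi_k]^\pm_{k^2}\les D+\mathcal G$. By \eqref{time},
\[
l^{1/2}[b_l]^0_{lD}\le l^{1/2}\|b_l(0)\|_2+D^{1/2}l\|b_l\|_{2,2}+D^{-1/2}\|\p_tb\|_{2,2}\les RD^{1/2}\Lambda .
\]
So Lemma \ref{L.wave} bounds the remaining sum by $CRD^{1/2}\Lambda^3(D+\mathcal G)$. With \eqref{room}, this proves \eqref{trans}.

The first identity in \eqref{a1} gives the pointwise bound
\[
|\p_tN(U)|\les(|a|+|b|)\sum_\pm|\lambda_\pm a^1_\pm|+\alpha\big(|\p_tb|+\big||\nabla|E\big|\big).
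\]
Therefore $\mathcal G\les\eta^3D+SD+\eta^{3/2}(D+\mathcal G)+\alpha RD\Lambda$, and so $\mathcal G\les\eta D$. Testing the equation for $a^1_\pm$ against $-\Delta a^1_\pm$ yields $\|\nabla a\|_X\preceq D$.

We also record a consequence of \eqref{trans}. Write $\nabla U_\pm=\nabla a^1_\pm+\nabla\cR_\pm N(U)$, and use \eqref{amp} and \eqref{Psi} for the second term. This gives
\begin{equation}\label{cross}
\big\||u||\nabla a|\big\|_{2,2}\les\eta D,\qquad\big\||b||\nabla a|\big\|_{2,2}\les\eta RD .
\end{equation}

\subsection{Kinetic vorticity and entropic fluctuation}
By \eqref{flux}, the slow equations in \eqref{Ueq} have the form
\begin{equation}\label{slow}
\begin{aligned}
\p_tu&=\lambda_1u-\chi\PP\nabla\cdot(u\otimes u)+|\nabla|Y_u,\\
\p_t\sigma&=\operatorname{diag}(\lambda_2,\lambda_3)\sigma-\chi(u\cdot\nabla\sigma)+|\nabla|Y_\sigma .
\end{aligned}
\end{equation}
Up to bounded multipliers, $Y_u$ consists of $E_1$, products of $a$ with $(a,u)$, and $\varrho\,m\otimes m/(1+\varrho)$. Likewise, $Y_\sigma$ consists of $E_2$, $E_3$, products of $a$ with $(a,b)$, and a function of $U$ vanishing to third order. The cubic terms have norm $\les\alpha R^2$ in $L^2_{t,x}$. Their gradients have norms $\les D\Lambda\,\alpha R$ in $Y_u$ and $\les\alpha^2R$ in $Y_\sigma$. With $S\les\eta$, \eqref{cross}, \eqref{Err} and \eqref{room}, we obtain
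\begin{equation}\label{Y}
\|(Y_u,Y_\sigma)\|_{2,2}\les\eta R,\qquad\|\nabla Y_u\|_{2,2}\les\eta D,\qquad\|\nabla Y_\sigma\|_{2,2}\les\eta RD .
\end{equation}

The transport terms in \eqref{slow} are orthogonal to $u$ and $\sigma$, respectively. In the plane, the first is also orthogonal to $\Delta u$. Hence $\|b\|_X\preceq R$ and $\|\nabla u\|_X\preceq D$. Finally,
$|\int(u\cdot\nabla\sigma)\cdot\Delta\sigma|\le C\|\nabla u\|_2\|\nabla\sigma\|_2\|\nabla^2\sigma\|_2$. The bounds just proved then give
\[
\|\nabla\sigma\|_X\le C\big(D+\|\nabla u\|_{\infty,2}\|\nabla\sigma\|_{2,2}+\|\nabla Y_\sigma\|_{2,2}\big)\preceq RD .
\]
This completes the proof of Proposition \ref{P.macro}.\qed

\section{Uniform global estimate in 2D}

\begin{theorem}\label{T.G}
For each integer $n\ge1$ there are $c,C>0$ with the following property. Let $0<\e,\kappa\le1$ and $A,B\ge1$, and assume
\[
\|f^\e_0\|_2\le A,\qquad\|\nabla_xf^\e_0\|_2+\|f^\e_0\|_w\le B,\qquad\e A^3B\le c\kappa^3 .
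\]
Then \eqref{BE} has a unique global near-equilibrium solution, and
\begin{align}
\sup_{t\ge0}\mathcal E_0(t)+\int_0^\infty\mathcal D_0\,dt&\le CA^2,\label{G0}\\
\sup_{t\ge0}\|\nabla(m^\e,\fp^\e)(t)\|_{L^2}&\le CB,\label{G1}\\
\|((1-\PP)m^\e,\fp^\e)\|_{L^2(\R_+;L^2+L^\infty)}&\le C(\e A^3B/\kappa)^{1/4},\label{Ga}\\
\sup_{t\ge0}\mathcal E_n(t)+\int_0^\infty\mathcal D_n\,dt&\le C\mathcal E_n(0)+CA^2\big(AB\kappa^{-2}|\log\e|\big)^{2n}.\label{Gn}
\end{align}
\end{theorem}

\begin{theorem}\label{T.U}
For each $\gamma>0$ there are $c,C>0$ with the following property. Let $0<\e,\kappa\le1$ and $A,B\ge1$, and assume
\[
\|f_0^\e\|_2\le A,\qquad\|f_0^\e\|_w\le B,\qquad\e B\le c(\kappa/A)^{5+\gamma}.
\]
Then \eqref{BE} has a unique global near-equilibrium solution, and \eqref{G0} holds.
\end{theorem}

\subsection{Closing the bootstrap (Theorem \ref{T.G})}

\begin{proposition}\label{P.glob}
If \eqref{data} holds with $\eta$ below an absolute constant, then the solution of \eqref{feq} is global. All estimates of the previous two sections hold on $[0,\infty)$ with absolute constants. Moreover,
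\[
\|\sd h\|_{\infty,2}\le CD,\qquad\|\sd_1f\|_{2,2,+}+\|f-\cM(Pf)\|_{2,2,+}\le CR .
\]
\end{proposition}

\begin{proof}
For large $K_0$, Assumption \ref{Boot} holds for small $T$. Propositions \ref{P.micro} and \ref{P.macro}, with \eqref{zeq} and \eqref{Psi}, give
\[
\|h\|_{\infty,2}+\|h\|_{2,2,+}\preceq R,\qquad\|\sd h\|_{\infty,2}\preceq D,\qquad\|\sd h\|_{2,2,+}\preceq RD .
\]
Since $f=U+\Phi+h$, all three bootstrap bounds hold with $C+C(K_0)\eta$ in place of $K_0$. Fix $K_0\ge4C$, and then take $\eta$ small. The bounds improve by a factor of two, and \eqref{amp} gives $\|f(T)\|_w\le c_1$. So the solution extends by one unit of time. The bootstrap norms are continuous in $T$, and hence the bounds hold for all $T$. The last estimate follows from $f=U+\Phi+h$ and $Pf=U+Ph$, the second of which gives $|f-\cM(Pf)|_+\le C|h|_+$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.G}}]
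Apply Proposition \ref{P.glob} with $R=A/\kappa$ and $D=\e B$, and let $\rho\to\infty$. The moments $(m,\fp)[f]$ are linear functions of $a$, $u$ and $Ph$. So \eqref{scale} gives \eqref{G0}, \eqref{G1} and \eqref{Ga}.

Suppose that $\mathcal E_n(0)<\infty$. On a finite interval, put
\[
Z=\|\nabla^nf\|_{\infty,2}+\|\sd_1\nabla^nf\|_{2,2,+}+\|(1-P)\nabla^nf\|_{2,2,+},\qquad Z'=\|\nabla^nf\|_{2,2,+}.
\]
The Gagliardo--Nirenberg inequalities and \eqref{amp} give
\[
\|\nabla^n\Gamma(f,f)\|_{2,2,-}+\|\nabla^n(\cM(Pf)-Pf)\|_{2,2,+}\les_n\alpha Z' .
\]
By Lemma \ref{L.L2}, $Z\le C\|\nabla^nf_0\|_2+C_n\alpha Z'$. Splitting at a frequency $k\le1$ gives $Z'\le k^{-1}Z+Ck^{n-1}R$. With $k=2C_n\alpha$, we obtain
$Z+\alpha Z'\les_n\|\nabla^nf_0\|_2+\alpha^nR$.
Since $\alpha/(\kappa\e)=AB\kappa^{-2}\Lambda$ and $\Lambda\le\frac43|\log\e|$, this gives \eqref{Gn}.
\end{proof}

\subsection{Data without derivatives (Theorem \ref{T.U})}
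Assume now that $R\ge1$, $\|f_0\|_2\le R$ and $\|f_0\|_w\le\delta$, where $\delta R^5$ is small. Let $f^L=e^{t\cB}f_0$.

We use the local smoothing theorem \cite{GWZ} in the following rescaled form. If $\hat\phi$ is supported in $|\xi|\sim k$ and $\beta>0$, then
\begin{equation}\label{GWZ}
\|e^{\pm ic_st|\nabla|}\phi\|_{L^4([0,T]\times\R^2)}\le C_\beta T^{1/4}(1+kT)^\beta\|\phi\|_{L^4}.
\end{equation}
By the Marcinkiewicz--Zygmund theorem, this extends to $H$-valued functions.

\begin{lemma}\label{L.layer}
Let $\beta>0$ and $1\le T\le(R/\delta)^2$. Put $\zeta=(R/\delta)^\beta T^{1/2}\delta R$. If $\zeta$ is small depending on $\beta$, then a near-equilibrium solution exists on $[0,T]$, and
\[
\|f-f^L\|_{\infty,2}\les_\beta\zeta,\qquad\|f\|_{\infty,2}+\|\sd_1f\|_{2,2,+}+\|f-\cM(Pf)\|_{2,2,+}\les R .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The linear amplitude.} Let $\phi=e^{-|x-x_0|/r}$, with $r$ large. By coercivity and $|v|\les\nu$, we have $\frac d{dt}\int\phi|f^L|^2\le\frac Cr\int\phi|f^L|^2$. Taking $r\sim\langle t\rangle$ gives $\|f^L(t)\|_{\mathrm{ul}}\les\langle t\rangle\delta$. Lemma \ref{L.spec} gives $\|f^L(t)\|_{\mathrm{ul}}\les R\langle t\rangle^{-1/2}$. Hence, by Lemma \ref{L.Linf},
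\begin{equation}\label{linamp}
\|f^L(t)\|_w\les\min\big(\langle t\rangle\delta,(\delta R^2)^{1/3}\big).
\end{equation}

\emph{Step 2: The bound $\|f^L\|_{4,4,+}^2\les_\beta\zeta$.} Let $t_*=C\log(R/\delta)$, with $C$ large. We use $\|g\|_{4,4,+}^2\le\|g\|_{\infty,\infty,+}\|g\|_{2,2,+}$. By \eqref{linamp} and the energy identity, the interval $[0,t_*]$ contributes $O(t_*^{3/2}\delta R)$.

Let $\psi(\xi)$ be a smooth cutoff, equal to $1$ near $0$ and supported in $|\xi|<r_0/4$. On $[t_*,T]$, the function $f^L-\psi\Pi f^L$ is $O(\delta)$ in $L^2_{t,x}H_+$, by exponential decay and Lemma \ref{L.L2}. It is $O(R)$ in $L^\infty_{t,x}H_+$. So it contributes $O(\delta R)$. By Bernstein's inequality, the frequencies $\les\delta/R$ of $\psi\Pi f^L$ contribute $O(T^{1/2}\delta R)$.

There remain $O(\log(R/\delta))$ smooth dyadic pieces, for each of the five modes. Let $c_\pm=\pm c_s$ and $c_1'=c_2'=c_3'=0$ be the speeds of the modes, and write $c_j'$ for any of them. On $|\xi|\sim k$, the derivatives of order $i$ of the symbol $e^{t(\lambda_j-\mathrm ic_j'|\xi|)}\Pi_j(\xi)$ are $O(k^{-i})$ in $\mathcal L(H,H_+)$, uniformly in $t$. The corresponding kernel is therefore bounded by $Ck^2\langle kx\rangle^{-3}$. By \eqref{GWZ}, each piece has $L^4_{t,x}H_+$ norm $\les_{\beta'}T^{1/4+\beta'}\|f_0\|_{L^4_xH}$ for every $\beta'>0$. Since $\|f_0\|_{L^4_xH}^2\les\delta R$, the bound follows.

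\emph{Step 3: The nonlinear solution.} On an interval of existence inside $[0,T]$, put $g=f-f^L$ and $Y=\|\Gamma(f,f)\|_{2,2,-}$. Lemma \ref{L.L2} gives
\[
\|g\|_{\infty,2}+\|\Pi g\|_X+\|(1-\Pi)g\|_{2,2,+}\les Y .
\]
By Lemma \ref{L.Linf} and \eqref{linamp}, $\|f\|_w\les\alpha':=(\delta R^2)^{1/3}+Y$. By Bernstein's inequality, also $\|(1-\Pi)g\|_{\infty,\infty,+}\les\alpha'$. Hence
\[
Y\les\|f\|_{4,4,+}^2\les C_\beta\zeta+Y^2+\alpha'Y .
\]
By continuity, $Y+\|f\|_{4,4,+}^2\les_\beta\zeta$. In particular $\|f\|_w\le c_1$, and the solution extends to $[0,T]$. The remaining bounds follow from Lemma \ref{L.L2} and $|\cM(Pf)-Pf|_+\les|f|^2$.
\end{proof}

\begin{lemma}\label{L.restart}
Let $T$ be large and $R\ge1$. Let $f$ be a near-equilibrium solution on $[0,T]$ with $\|f\|_{\infty,2}+\|\sd_1f\|_{2,2,+}\le R$. Then, for some $t\in[T/2,T]$,
\[
\|\sd_1f(t)\|_2+\|f(t)\|_w\le CRT^{-1/2}\log T .
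\]
\end{lemma}

\begin{proof}
Choose an interval $I\subset[T/2,T]$ of length $C\log T$ on which $\|\sd_1f\|_{2,2,+}^2\les R^2T^{-1}\log T$. By \eqref{diff} and \eqref{coll}, $|\frac d{dt}\|\sd_1f\|_2^2|\les\|\sd_1f\|_{L^2_xH_+}^2$. Hence $\|\sd_1f\|_2^2\les R^2T^{-1}\log T$ throughout $I$. Splitting at the frequencies $T^{-1/2}$ and $1$ gives
\[
\|f\|_{\mathrm{ul}}\les RT^{-1/2}+(\log T)^{1/2}\|\sd_1f\|_2\les RT^{-1/2}\log T\qquad\text{on }I .
\]
Apply Lemma \ref{L.Linf} on $I$, and let $t$ be its right endpoint.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.U}}]
Take $R=A/\kappa$ and $\delta=\e B$. Choose $\beta>0$ with $(5+\gamma)(1-3\beta)\ge5+3\beta$, and set $T^{1/2}=(R/\delta)^{-2\beta}(\delta R)^{-1}$. Then $\zeta=(\delta/R)^\beta$ is small. Also $T$ is large, and
\[
R^4T^{-1/2}\log T\les_\beta\delta R^5(R/\delta)^{3\beta}\le(\delta R^{5+\gamma})^{1-3\beta}
\]
is small. By Lemmas \ref{L.layer} and \ref{L.restart}, condition \eqref{data} holds at some time in $[T/2,T]$, with $\rho=1$ and $CR$ in place of $R$. Apply Proposition \ref{P.glob} from that time, and use \eqref{scale}.
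\end{proof}

\section{Convergence}

\begin{theorem}\label{T.R}
Let $\kappa=\e^q$, $q>0$, and let $\gamma\ge0$. Suppose that $f_0^\e$ is bounded in $L^2_xH$ and that $\PP m^\e_0\rightharpoonup u_0$ in $L^2$. Assume one of the following:
\begin{itemize}
\item[(a)] $\|\nabla f_0^\e\|_2+\|f_0^\e\|_w\les\e^{-\gamma}$ and $3q+5\gamma<1$;
\item[(b)] $\|f_0^\e\|_w\les\e^{-\gamma}$ and $14q+6\gamma<1$.
\end{itemize}
Then the solutions are global for small $\e$. Along a subsequence, $m^\e$ converges weakly-$*$ in $L^\infty(\R_+;L^2)$ to a divergence-free field $u^E$. Put $\omega_0^\e=\nabla^\perp\cdot m_0^\e$.
\begin{itemize}
\item[(i)] Suppose that $\omega_0^\e$ is the sum of a nonnegative measure of bounded mass and a function that converges in $L^1$. Then $u^E$ is a weak solution of the incompressible Euler equations with datum $u_0$.
\item[(ii)] Suppose that $\omega_0^\e\to\omega_0$ in $L^1\cap L^p$, where $1<p<\infty$. Then, in addition, $m^\e\to u^E$ in $L^2_{\mathrm{loc}}([0,\infty)\times\R^2)$. Moreover, $\nabla^\perp\cdot u^E$ is the renormalized solution of $\p_t\omega+u^E\cdot\nabla\omega=0$ with datum $\omega_0$.
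\end{itemize}
\end{theorem}

For example, if $q<1/14$, case (b) covers $F_0^\e=\mu(v-\e u_0(x))$ for every divergence-free $u_0\in L^2\cap L^\infty$. So (i) applies to vortex sheets in Delort's class with bounded velocity, without mollification.

\subsection{The forced vorticity equation}
We work in kinetic units. Put $\tau=1/\e$, $\bar u=e^{\tau\Delta}u$ and $\bar\omega=\nabla^\perp\cdot\bar u$. Define $G$ by
\begin{equation}\label{NS}
\p_t\bar u+\PP\nabla\cdot(\bar u\otimes\bar u)-\nu_1\Delta\bar u=G .
\end{equation}

\begin{lemma}\label{L.force}
If Proposition \ref{P.glob} applies from some time on, then from that time on
\[
\big\||\nabla|^{-1}G\big\|_{2,2}\les(\eta+\tau^{1/2}D)R,\qquad\|G\|_{2,2}\les(\eta+\tau^{-1/2}+\tau^{1/2}D\Lambda)D .
\]
\end{lemma}

\begin{proof}
By \eqref{slow},
\[
G=e^{\tau\Delta}|\nabla|Y_u+O(|\xi|^3)\bar u+\PP\nabla\cdot\big[(\bar u\otimes\bar u-u\otimes u)+(1-\chi e^{\tau\Delta})(u\otimes u)\big].
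\]
Use \eqref{Y} for the first term. For the second, use $\|\nabla^2\bar u\|_{2,2}+\tau^{1/2}\|\nabla^3\bar u\|_{2,2}\les D$. Since $|1-\chi e^{-\tau|\xi|^2}|\les\tau^{1/2}|\xi|$, we have $\|u-\bar u\|_X\les\tau^{1/2}D$. Also $\|\nabla(u\otimes u)\|_{2,2}\les RD$ and $\|\nabla^2(u\otimes u)\|_{2,2}\les D^2\Lambda$. So the bracket has $L^2_{t,x}$ norm $\les\tau^{1/2}RD$, and its gradient has norm $\les\tau^{1/2}D^2\Lambda$.
\end{proof}

Let $u^H(t)=e^{(\tau+\nu_1t)\Delta}\PP m[f_0]$. Given $t_1\ge0$, solve the linear problem
\begin{equation}\label{uB}
\p_tu_B+\PP(\omega_B\bar u^\perp)-\nu_1\Delta u_B=G,\qquad\omega_B=\nabla^\perp\cdot u_B,\qquad u_B(t_1)=\bar u(t_1)-u^H(t_1).
\end{equation}
Then $\omega_A=\bar\omega-\omega_B$ satisfies
\begin{equation}\label{wA}
\p_t\omega_A+\bar u\cdot\nabla\omega_A=\nu_1\Delta\omega_A,\qquad\omega_A(t_1)=\nabla^\perp\cdot u^H(t_1).
\end{equation}
The function $\omega_B$ solves the same equation with source $\nabla^\perp\cdot G$. Hence, for $t\ge s\ge t_1$,
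\begin{equation}\label{wB}
\|\omega_B(t)\|_2\le\|\omega_B(s)\|_2+C\|G\|_{L^2((s,\infty)\times\R^2)}.
\end{equation}

\begin{lemma}\label{L.split}
Assume \textup{(a)} or \textup{(b)}. There are times $0\le t_1\le t_2\les\kappa^2\e^{-2}$ such that Proposition \ref{P.glob} applies from $t_1$ with $R\sim1/\kappa$ and $\eta+\tau^{1/2}D\to0$, and
\[
\|u_B(t_1)\|_2\to0,\qquad\sup_{t\ge t_2}\|\omega_B(t)\|_2=o(\e).
\]
\end{lemma}

\begin{proof}
In case (a), take $t_1=t_2=0$ and $D\sim\e^{1-\gamma}$. Since $|\hat u_B(0)|\les|\xi|e^{-\tau|\xi|^2}|\hat f_0|$, we have $\|u_B(0)\|_2\les D$ and $\|\omega_B(0)\|_2\les\tau^{-1/2}D$. The claim follows from \eqref{wB} and Lemma \ref{L.force}, because $\eta D/\e\sim\e^{(1-3q-5\gamma)/4}$ and $\gamma<1/5$.

In case (b), let $\delta\sim\e^{1-\gamma}$. We write $\lessapprox$ for bounds that hold up to an arbitrarily small power of $1/\e$. Put $\vartheta=\delta^{1/5}R^{9/5}$, which is a positive power of $\e$. Apply Lemmas \ref{L.layer} and \ref{L.restart} with $T=(R/\delta)^{8/5}$. We obtain $t_1\sim T$ from which Proposition \ref{P.glob} applies, with
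\[
D\lessapprox\delta^{4/5}R^{1/5},\qquad\eta R\lessapprox\vartheta,\qquad\|(f-f^L)(t_1)\|_2\lessapprox\vartheta .
\]
Since $\gamma<1/6$, also $\tau^{1/2}DR\lessapprox\vartheta$. By Lemma \ref{L.spec}, the contribution of $f^L$ to $\bar u(t_1)$ differs from $u^H(t_1)$ by $O(Rt_1^{-1/2})$ in $L^2$. Thus, on $[t_1,\infty)$,
\begin{equation}\label{small}
\|u_B(t_1)\|_2+\big\||\nabla|^{-1}G\big\|_{2,2}\lessapprox\vartheta .
\end{equation}

Let $t_2=c'(\delta R)^{-2}$, with $c'$ a small constant. Then $t_1/t_2\to0$. On $[t_1,t_2]$ we have $\|u^H\|_{4,4}^4\les t_2\delta^2R^2=c'$. By \eqref{NS} and \eqref{small}, $\|\bar u-u^H\|_X\les o(1)+\|\bar u\|_{4,4}^2$. So $\|\bar u\|_{4,4}$ is small on this interval, by continuity. The transport term in the energy estimate for \eqref{uB} is at most $C\|\bar u\|_{4,4}\|u_B\|_X^2$, and it is absorbed. Therefore $\|u_B\|_X\lessapprox\vartheta$ on $[t_1,t_2]$. At some $s\in[t_2/2,t_2]$ it follows that
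\[
\|\omega_B(s)\|_2\lessapprox\vartheta\,\delta R=\delta^{6/5}R^{14/5}.
\]
Next apply Lemma \ref{L.restart} with $T=t_2/2$. Proposition \ref{P.glob} then applies from a time before $s$, with $D\lessapprox\delta R^2$. By Lemma \ref{L.force},
\[
\|G\|_{L^2((s,\infty)\times\R^2)}\lessapprox\delta^{5/4}R^{13/4}+\e^{1/2}\delta R^2+\e^{-1/2}\delta^2R^4 .
\]
Since $14q+6\gamma<1$, each term in the last two displays is $O(\e^{1+\beta})$ for some $\beta>0$. Now use \eqref{wB}.
\end{proof}

\subsection{Delort and DiPerna--Lions--Majda solutions}
We use Delort's lemma \cite{Del,Sch}. Let $u_n\rightharpoonup u$ in $L^2(\R^2)$ be smooth divergence-free fields whose vorticities satisfy
\begin{equation}\label{noconc}
\lim_{r\to0}\limsup_{n\to\infty}\sup_x\int_{B(x,r)}|\omega_n|=0 .
\end{equation}
Then $\int\nabla\varphi:u_n\otimes u_n\to\int\nabla\varphi:u\otimes u$ for every divergence-free $\varphi\in C_c^\infty$.

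\begin{proof}[\textbf{Proof of Theorem \ref{T.R}}]
Return to the variables of \eqref{BE}, and mark the rescaled fields by $\e$. The times $t_1,t_2$ become $s_1,s_2\les\kappa^3$. On $[s_1,\infty)$, the field $\bar u^\e$ is bounded in $L^\infty_tL^2_x$. It solves the Navier--Stokes equations with viscosity $\nu_1\kappa$ and a force of size $O(\kappa^{1/2})$ in $L^2_t\dot H^{-1}$. By Lemma \ref{L.split},
\[
\bar u^\e(s_1)\rightharpoonup u_0,\qquad\sup_{t\ge s_2}\|\omega_B^\e(t)\|_2\to0,\qquad\omega_A^\e(s_1)=e^{\beta_\e\Delta}\omega_0^\e\quad\text{with }\beta_\e\to0 .
\]
In kinetic units, $\|a\|_{2,\infty}\les\eta$, $\|h\|_{2,2}\les R$ and $\|u-\bar u\|_{2,2}\les\tau^{1/2}R$. So \eqref{scale} gives $m^\e-\bar u^\e\to0$ in $L^2(s_1,\infty;L^2+L^\infty)$. The equation makes $\bar u^\e$ weakly equicontinuous in time. Along a subsequence, therefore, $\bar u^\e(t)\rightharpoonup u^E(t)$ for every $t>0$, and $u^E(0)=u_0$. By \eqref{G0}, $u^E$ is also the weak-$*$ limit of $m^\e$.

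(i) Equation \eqref{wA} is linear, preserves sign, and contracts every $L^p$ norm. Hence $\omega_A^\e=\omega_+^\e+\omega_1^\e$, where $\omega_+^\e\ge0$ and $\omega_1^\e$ is uniformly integrable. Let $0\le\psi\le1$ equal $1$ on $B(x,r)$, vanish outside $B(x,\sqrt r)$, and satisfy $\|\nabla\psi\|_2\les|\log r|^{-1/2}$. Testing $\bar\omega^\e$ against $\psi$ gives
\[
\int_{B(x,r)}\omega_+^\e\le C|\log r|^{-1/2}+\int_{B(x,\sqrt r)}\big(|\omega_1^\e|+|\omega_B^\e|\big).
\]
Thus \eqref{noconc} holds for each $t>0$. Delort's lemma and dominated convergence in time give the Euler equations.

(ii) Now $\bar\omega^\e(t)$ is bounded in $L^p+L^2$. By Rellich's theorem, $\bar u^\e(t)\to u^E(t)$ in $L^2_{\mathrm{loc}}$ for each $t>0$. This gives the strong convergence of $m^\e$. Also $\omega^E=\nabla^\perp\cdot u^E\in L^\infty_tL^p_x$.

For $\varphi\in C_c^\infty((0,T)\times\R^2)$, solve
\[
-\p_t\phi^\e-\bar u^\e\cdot\nabla\phi^\e-\nu_1\kappa\Delta\phi^\e=\varphi,\qquad\phi^\e(T)=0 .
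\]
Then $\iint\omega_A^\e\varphi=\int\omega_A^\e(s_1)\phi^\e(s_1)$ for small $\e$. The functions $\phi^\e$ are bounded in $L^1\cap L^\infty$ and weakly equicontinuous in time. A subsequence converges to a bounded solution $\phi$ of the backward transport equation for $u^E$. In the limit, $\iint\omega^E\varphi=\int\omega_0\phi(0)$.

The field $u^E\in L^\infty_t(L^2\cap W^{1,p}_{\mathrm{loc}})$ is divergence-free. For such fields, bounded solutions of the transport equation are renormalized, and the renormalized solution with datum $\omega_0$ satisfies the same duality identity \cite[Section II]{DL}. Since $\varphi$ is arbitrary, that solution is $\omega^E$.
\end{proof}

\section{Optimality of the threshold}

\begin{theorem}\label{T.S}
Suppose that $\kappa^3/\e\to0$ and $\e^{1/3}T_\e\to\infty$ as $\e\to0$. There are local Maxwellians $F_0^\e$ with
\[
\sup_\e\big(\|f_0^\e\|_w+\|\nabla^nf_0^\e\|_2\big)<\infty\qquad\text{for every }n\ge0
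\]
that have the following property. Along any sequence $\e\to0$ for which they generate near-equilibrium solutions of \eqref{BE} on $[0,T_\e]$,
\[
\sup_{t\le T_\e}\|\nabla m^\e(t)\|_{L^2}\to\infty .
\]
In particular, the conclusion of Theorem \ref{T.G} fails for these data.
\end{theorem}

We use the acoustic time $s=t/\e$ and the conserved variables $V=\e Pf^\e$. They satisfy
\begin{equation}\label{cons}
\p_sV+\nabla\cdot(\mathcal F(V)+\Sigma)=0 .
\end{equation}
Here $\mathcal F_i(V)=A_iV+N_i(V)$ is the Euler flux, with $A_iV=P(v_iV)$, and $\Sigma$ collects the stress and the heat flux. Let $\fh(V)$ be the entropy, relative to $\mu$, of the Maxwellian with moments $V$. It is a uniformly convex entropy for $\mathcal F$ near $0$, and $\fh(0)=\fh'(0)=0$.

\begin{lemma}\label{L.ent}
Let $F_0^\e$ be a local Maxwellian. A near-equilibrium solution then satisfies
\[
\int\fh(V(s))\,dx+\frac c{\kappa\e}\int_0^s\!\!\int|\Sigma|^2\,dx\,ds'\le\int\fh(V(0))\,dx .
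\]
\end{lemma}

\begin{proof}
Write $F=F^\e$. On finite intervals, dropping the gain term gives a Gaussian lower bound for $F$, and also $F\les\sqrt\mu$. So the local entropy identity follows from the chain rule along characteristics. Its density and flux are $O(|\e f^\e|_+^2)$, so it may be integrated in $x$. Maxwellians minimize entropy for given moments. It therefore suffices to show that the entropy production $\mathcal P$ satisfies $|\Sigma|^2\les\mathcal P$ pointwise.

Choose a Maxwellian $M$ near $\mu$ that minimizes the $H$ norm of $g=\sqrt F-\sqrt M$. Then $|g|\les c_0$, and $g$ is orthogonal to $\sqrt M\{1,v,|v|^2\}$. By $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, the quantity $\mathcal P^{1/2}$ dominates the norm of $\sqrt{F'F_*'}-\sqrt{FF_*}$ in $L^2$ of the collision measure. The part linear in $g$ has norm $\gtrsim|g|_+$, by coercivity around $M$. The quadratic part has norm $\les|g||g|_+$. Thus $|g|_+^2\les\mathcal P$. The moments of $F-M=g(\sqrt F+\sqrt M)$ up to order three are $O(|g|)$. Hence so are those of $M^\e-M$, and $|\Sigma|\les|g|$.
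\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.S}}]
\emph{Step 1: The beam.} By the hypotheses, we can choose $\ell=\ell(\e)$ so that
\begin{equation}\label{ell}
\e\ell^{3/2}\to\infty,\qquad\kappa\ell^{1/2}\to0,\qquad\ell^{1/2}/T_\e\to0 .
\end{equation}
Put $\alpha=\e\ell^{-1/2}$, so that $\ell^{-2}=o(\alpha)$.

Use the coordinates $(\varrho,m,m_3,\fp)$. The matrix $A_1$ has the simple eigenvalue $c_s$, with right and left eigenvectors
\[
r=(1,c_se_1,0,c_s^2),\qquad l(V)=\frac{c_sm_1+\fp}{2c_s^2},\qquad l(r)=1 .
\]
Let $N_1^{(2)}$ be the quadratic part of $N_1$. By \eqref{flux}, the $m_1$- and $\fp$-components of $N_1^{(2)}(r)$ are $\frac23c_s^2$ and $\frac23c_s^3$. Thus $l(N_1^{(2)}(r))=\frac23c_s$. Also $l(A_2r)=0$. So there are $r_2,r_3$ with
\[
(A_1-c_s)r_2=\tfrac23c_sr-N_1^{(2)}(r),\qquad(A_1-c_s)r_3=-A_2r .
\]

Take $0\ne w\in C_c^\infty(\R)$ with mean zero. Take $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$. Let $W(\theta,z,y)$ solve
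\[
\p_\theta W+\tfrac23c_s\p_z(W^2)=0,\qquad W(0,z,y)=w(z)\psi(y).
\]
For $\theta<\theta_*=(\frac43c_s\max(-w'))^{-1}$, the function $W$ is smooth, compactly supported and of mean zero in $z$. So $\p_z^{-1}W$ is also compactly supported. By characteristics,
\begin{equation}\label{steep}
\|\p_zW(\theta)\|_{L^2}^2\ge\int\frac{w'(z)^2}{1+\frac43c_s\theta w'(z)}\,dz\to\infty\qquad\text{as }\theta\uparrow\theta_* .
\end{equation}
Let $f_0^\e=\e^{-1}\cM\big(\alpha w(x_1)\psi(x_2/\ell)r\big)$. This function and its $x$-derivatives are $O(\ell^{-1/2})$ in $\|\cdot\|_w$, and they are supported in a set of area $O(\ell)$. The required bounds on the data follow.

\emph{Step 2: An approximate solution.} Fix $\theta<\theta_*$. For $0\le s\le\theta/\alpha$, define
\[
\bar V=\big(\alpha Wr+\alpha^2W^2r_2+\alpha\ell^{-1}\p_z^{-1}\p_yW\,r_3\big)(\alpha s,\,x_1-c_ss,\,x_2/\ell).
\]
In $\mathrm{Res}=\p_s\bar V+\nabla\cdot\mathcal F(\bar V)$, the terms of orders $\alpha$, $\alpha^2$ and $\alpha/\ell$ cancel. What remains is $O(\alpha^3+\alpha^2/\ell+\alpha/\ell^2)=o(\alpha^2)$, on a set of area $O(\ell)$. With constants depending on $\theta$,
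\[
\|\mathrm{Res}\|_{L^2}=o(\e\alpha),\qquad\|\nabla\bar V\|_{L^\infty}\les\alpha,\qquad\|\nabla\bar V\|_{L^2}\les\e,\qquad\|(V-\bar V)(0)\|_{L^2}=o(\e).
\]

\emph{Step 3: Relative entropy.} Let
\[
\mathcal H(s)=\int\big(\fh(V)-\fh(\bar V)-\fh'(\bar V)\cdot(V-\bar V)\big)\,dx\sim\|V-\bar V\|_{L^2}^2 .
\]
By \eqref{cons} and the symmetry of $\fh''\mathcal F_i'$, the derivative of $\int(\fh(\bar V)+\fh'(\bar V)\cdot(V-\bar V))\,dx$ equals
\[
\int\fh''(\bar V)\mathrm{Res}\cdot(V-\bar V)+\sum_i\int\p_i\big(\fh'(\bar V)\big)\cdot\big(\mathcal F_i(V)-\mathcal F_i(\bar V)-\mathcal F_i'(\bar V)(V-\bar V)+\Sigma_i\big).
\]
Lemma \ref{L.ent} gives $\int\fh(V(s))\le\int\fh(V(0))$ and $\|\Sigma\|_{L^2_{s,x}}\les\e(\kappa\e)^{1/2}$. Over $[0,\theta/\alpha]$, the term containing $\Sigma$ therefore contributes $O(\e^2(\kappa\ell^{1/2})^{1/2})$. By \eqref{ell}, this is $o(\e^2)$. Hence
\[
\mathcal H(s)\le o(\e^2)+C\alpha\int_0^s\mathcal H(s')\,ds',
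\]
and Gr\"onwall's inequality gives $\mathcal H(\theta/\alpha)=o(\e^2)$.

The acoustic time $\theta/\alpha$ corresponds to $t=\theta\ell^{1/2}$, which is at most $T_\e$ for small $\e$. We have shown that
\[
\ell^{1/2}m_1^\e\big(\theta\ell^{1/2},\,z+c_s\theta/\alpha,\,\ell y\big)\to c_sW(\theta,z,y)\qquad\text{in }L^2(dz\,dy).
\]
By lower semicontinuity,
\[
\liminf_{\e\to0}\ \sup_{t\le T_\e}\|\nabla m^\e(t)\|_{L^2}\ge c_s\|\p_zW(\theta)\|_{L^2}.
\]
Let $\theta\uparrow\theta_*$ and use \eqref{steep}.
\end{proof}

\end{document}
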